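\documentclass[reprint,amsmath,amssymb,aps,onecolumn,nofootinbib]{revtex4-2}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Rp}{\operatorname{Re}}
\newcommand{\Ip}{\operatorname{Im}}
\newcommand{\pf}{\noindent\emph{Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}

\title{Asymptotic laws for the overtones and quasi-resonances of the holonomy corrected black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The overtones and the long-lived massive modes of the holonomy corrected black hole have been studied numerically [S.~V.~Bolokhov, arXiv:2311.05503]. Here we derive their asymptotic laws, with error bounds, for every multipole and every value $0<r_0<2M$ of the quantum parameter. High scalar overtones solve a three-term exponential equation. For all but countably many $r_0$ their real parts have no limit, and the mean spacing of their damping rates is $1/(4M+r_0)$ rather than the surface gravity. The real parts of the electromagnetic and Dirac overtones are of order $n^{-8/5}$ and $n^{-4/5}$ and change sign, so that generically only $2/5$ and $4/5$ of them lie on the physical sheet. For a massive scalar field we prove a closed-form quantization rule. It follows the $n$th overtone from a mass equal to an arbitrarily small multiple of $n$ up to a critical mass, at which the damping vanishes.
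\end{abstract}

\maketitle

\section{Introduction}

The quasinormal modes (QNMs) of a black hole \cite{Berti,KZrev} depend only on its geometry and on the perturbing field, so they are a natural probe of quantum corrections. Two parts of the spectrum are of special interest. Overtones react strongly to small deformations of the metric \cite{KZover}. Modes of massive fields can lose their damping at special masses, and are then called quasi-resonances \cite{Ohashi,KZmass}.

We consider the holonomy corrected black hole of Alonso-Bardaji, Brizuela and Vera \cite{ABV}, whose lowest modes were computed in \cite{Fu,Moreira}. Moreira et al.\ \cite{Moreira} found that the real parts of the first thirty scalar overtones oscillate. They suggested that $\lim\Rp\omega_n$ does not exist and left the asymptotic analysis open. Bolokhov \cite{Bolokhov} computed ten scalar and ten electromagnetic overtones, and gave numerical evidence that the fundamental massive mode becomes a quasi-resonance. Gingrich \cite{Gingrich} treated further spins and saw no oscillation among the electromagnetic overtones that he computed. These results on overtones and quasi-resonances are all numerical. For the Reissner--Nordstr\"om metric, Hod \cite{Hod} obtained critical masses at $\ell\gg1$ from the barrier-top WKB formula, a regime different from ours.

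Here we determine all high overtones of the massless scalar, electromagnetic and Dirac fields (Theorems 1--3). We also find how the high scalar overtones depend on the field mass, and prove that this dependence ends in a quasi-resonance (Theorem 4).

Several ideas come from earlier work. The monodromy argument is that of Motl and Neitzke \cite{MN} and Andersson and Howls \cite{AH}, and our scalar equation has the same form as theirs for the Reissner--Nordstr\"om black hole. The method was applied to other quantum corrected metrics in \cite{Babb,LQBH}. Perturbative corrections to the connection at $r=0$ were introduced in \cite{MvdB,MS}, and modes behind the branch cut were found for the Schwarzschild metric in \cite{Leung}.

Sec.~II describes the wave equations and their continuation to complex $r$. Sec.~III gives an exact spectral condition and the WKB estimate used to evaluate it. Sec.~IV treats the massless fields, and Sec.~V the massive one.

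\section{General setup}

We set $2M=1$ and $a=r_0\in(0,1)$. The metric is
\begin{equation}
ds^2=-A\,dt^2+\frac{dr^2}{(1-a/r)A}+r^2(d\theta^2+\sin^2\theta\,d\phi^2),\qquad A=1-\frac1r .
\end{equation}
With $f=A\sqrt{1-a/r}$ and the tortoise coordinate $dx=dr/f$, the test fields obey \cite{Bolokhov}
\begin{gather}
\Psi_{xx}+(\omega^2-\mu^2A-V)\Psi=0,\\
V_{\rm sc}=\frac{AL}{r^2}+\frac{ff_r}{r},\qquad V_{\rm em}=\frac{AL}{r^2},\qquad V_{\rm D}=W^2+W_x,\quad W=\frac{k_D\sqrt A}{r}.\nonumber
\end{gather}
Here $L=\ell(\ell+1)$, $k_D=1,2,\dots$, and only the scalar may have $\mu\ne0$. The other Dirac potential, $W^2-W_x$, is isospectral. We use the surface gravity $\kappa$ and the constants
\begin{equation}
\kappa=\frac{\sqrt{1-a}}2,\quad \beta=\frac{2\pi}\kappa,\quad
X=\int_0^a\frac{dr}{|f|}=\pi\Big(\frac1{\sqrt{1-a}}-1-\frac a2\Big),\quad
\chi=\frac{4X}\beta=1-\Big(1+\frac a2\Big)\sqrt{1-a}.
\end{equation}
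Note that $\beta-4X=2\pi(2+a)$. The number $\chi\in(0,1)$ is irrational for all but countably many $a$. Constants in error terms may depend on $a$ and on the multipole. We write $[y,z]=yz_x-y_xz$.

The ingoing and outgoing solutions at the horizon are $I=e^{-i\omega x}h_I$ and $O=e^{i\omega x}h_O$. Here $h_I,h_O$ are power series in $r-1$ (in $\sqrt{r-1}$ for the Dirac field) with constant term 1.

Let $k=\sqrt{\omega^2-\mu^2}$ with $\Ip k<0$, for $\Ip\omega<0$ or $0<\omega<\mu$. The solution $u$ that is outgoing at infinity is defined, as usual, by continuation from $\Ip\omega>0$. It behaves as $e^{ikr}$ times a power of $r$ for $-\pi<\arg(kr)<2\pi$. Hence $u$ is the solution that decays as $r\to-\infty$, continued through the upper half of the $r$-plane. Let $v$ be the solution that decays as $r\to+\infty$.

A QNM is a zero of $[u,I]$ with $\Rp\omega>0$ and $\Ip\omega\le0$. We do not count the mirror modes $-\bar\omega$. For $\mu=0$ the description above defines $u$ for all $\Ip\omega<0$. Zeros with $\Rp\omega<0$ then lie behind the branch cut along the negative imaginary axis, and we call them \emph{hidden}.

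We continue the equation from $r>1$ into the upper half-plane, and then through $(a,1)$ into the lower one. Fix $x(a)=0$. On the upper half-plane $x$ is a Schwarz--Christoffel map, with boundary values
\[
(1,\infty)\to\{\Ip x=-\beta/4\},\quad (a,1)\to(-\infty,0),\quad (0,a)\to(-iX,0),\quad(-\infty,0)\to-iX+(-\infty,0).
\]
Its image is the strip $-\beta/4<\Ip x<-X$ with two pieces glued to the upper edge. The half-strip $\{\Rp x<0,\,-X<\Ip x<0\}$ is glued to the left half of that edge, and the half-plane $\Ip x>-X$ to the right half. The lower half-plane has the mirror image. Thus $r=0$ appears twice, at $x=\mp iX$, and there
\begin{equation}\label{xi}
\xi\equiv x+iX=ic\,r^{5/2}(1+O(r)),\qquad \tilde\xi\equiv x-iX=-ic\,r^{5/2}(1+O(r)),\qquad c=\frac2{5\sqrt a}.
\end{equation}
We take $\arg\xi=\pi/2$ and $\arg\tilde\xi=-\pi/2$ on the segment $(-iX,iX)$. The glued half-planes are then $2\pi\le\arg\xi\le3\pi$ and $-3\pi\le\arg\tilde\xi\le-2\pi$. Near $x=0$, $r$ is an even analytic function of $x$, so the equation is regular on the whole open segment.

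\section{Monodromy and WKB methods for QNMs}

\subsection{Monodromy method}

On the lower edge of $r>1$ the coordinate $x$ exceeds its value on the upper edge by $i\beta/2$. Put $\lambda=e^{\beta\omega/2}$. For the bosonic fields set $p=1$, and let $\tilde v$ be the solution whose values on the lower edge are $\lambda v$.

For the Dirac field $\sqrt A$ changes sign, so the lower edge carries the potential $W^2-W_x$. The operator $T=(\partial_x-W)/(i\omega)$ maps solutions for $V_{\rm D}$ to solutions for this partner. We set $p=-1$ and let $\tilde v$ have the values $-\lambda Tv$. For $\mu=0$ and any field, $v\sim e^{-i\omega x}$ implies $\tilde v\sim e^{-i\omega x}$.

\begin{lemma}
Let $\Rp\omega\ne0$, and let $\Ip\omega<0$ or $0<\omega<\mu$. Then $[O,\tilde v]=[O,v]$, and the zeros of $[u,I]$ coincide, with multiplicity, with the roots of
\begin{equation}\label{exact}
\Delta(\omega)\equiv\frac{[u,\tilde v]}{[u,v]}=p\,e^{\beta\omega}.
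\end{equation}
\end{lemma}

\pf Write $v=c_1I+c_2O$. For bosons, the values of $I$ and $O$ on the lower edge are $\lambda I$ and $\lambda^{-1}O$. For the Dirac field they are $-\lambda TI$ and $\lambda^{-1}TO$, as the leading terms at the horizon show. In both cases $\tilde v=c_1I+p\lambda^2c_2O$. This gives the first claim, and also
\[
\tilde v-p\lambda^2v=(1-p\lambda^2)c_1I .
\]
Now $[u,v]\ne0$ and $|\lambda|\ne1$, so it remains to show that $c_1\neq0$. If $\Ip\omega<0$ and $c_1=0$, then $v$ decays at both ends of the real $x$-axis. This makes $\omega^2\notin[0,\infty)$ an eigenvalue of a nonnegative self-adjoint operator, which is impossible. If $0<\omega<\mu$, then $v$ is a multiple of a real function, so $|c_1|=|c_2|\neq0$. \epf

\subsection{WKB approach}

Our comparison equation is $y''=[1+(\nu^2-\frac14)\eta^{-2}]y$, with the solutions
\[
y_j(\eta)=\big(2\eta e^{-ij\pi}/\pi\big)^{1/2}K_\nu(\eta e^{-ij\pi}),\qquad j\in\mathbb Z .
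\]
We need three standard facts \cite{Olver}. First, $y_j=e^{-(-1)^j\eta}(1+O(1/\eta))$ in closed subsectors of $|\arg\eta-j\pi|<3\pi/2$. Second, $y_j=O(e^{-(-1)^j\eta})$ in the whole closed sector. Both statements may be differentiated. Third,
\begin{equation}\label{stokes}
y_{j+1}=y_{j-1}-is\,y_j,\qquad s=2\cos\pi\nu .
\end{equation}

\begin{lemma}
Let $y''=[1+(\nu^2-\frac14)\eta^{-2}+\psi]y$ on a path that stays away from $\eta=0$ and consists of three arcs:
\begin{enumerate}
\item[(i)] an arc from infinity in $|\arg\eta-j\pi|\le\pi/2$, along which $|\Rp\eta|$ does not increase;
\item[(ii)] an arc of bounded length on which $|\eta|$ is bounded;
\item[(iii)] a finite arc in some sector $|\arg\eta-j'\pi|\le\pi/2$, along which $|\Rp\eta|$ does not decrease.
\end{enumerate}
Suppose that $\mathcal V=\int|\psi|\,|d\eta|\le1$ and that $y/y_j\to1$ at infinity. Then $y-y_j$ and $y'-y_j'$ are $O(\mathcal V)\,e^{|\Rp\eta|}$ at the end point.
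\end{lemma}

\pf Build the Green function of the comparison equation from $y_j,y_{j+1}$ on (i), and from $y_{j'},y_{j'+1}$ on (iii). The Green function and its derivative are $O(e^{|\Rp(\eta-\eta')|})$ on these arcs and bounded on (ii). Apply Gronwall's inequality to the Volterra equation for $y$, with the weights $e^{|\Rp\eta|}$, $1$ and $e^{-|\Rp\eta|}$ on the three arcs in turn. \epf

\section{Quasinormal modes}

In this section $\mu=0$ and $\gamma=i\omega$. We consider the roots of (\ref{exact}) in the region $\Ip\omega<0$, $\Rp\omega\ge-C$, where $C$ is any large fixed number. By $N(\Lambda)$ we denote the number of QNMs with $1\le-\Ip\omega\le\Lambda$.

\subsection{Scalar field case}

\begin{theorem}
Let $s^2=4\cos^2(\pi/10)=(5+\sqrt5)/2$. The scalar roots of large modulus can be paired with the zeros of large modulus, in the lower half-plane, of
\begin{equation}\label{E}
E(\omega)=e^{\beta\omega}+s^2e^{4X\omega}+s^2-1,
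\end{equation}
so that the distance between partners tends to zero. If $\chi$ is irrational, then
\begin{equation}\label{count}
N(\Lambda)=(2+a)\Lambda+o(\Lambda),
\end{equation}
and the positive limit points of $\Rp\omega$ along the overtones are exactly the numbers $\rho>0$ with
\begin{equation}\label{band}
\big|e^{\beta\rho}-s^2e^{4X\rho}\big|\le s^2-1 .
\end{equation}
These fill an interval, so $\lim\Rp\omega_n$ does not exist.
\end{theorem}

\pf The first step applies to all three fields. Near the origin $V=(\nu^2-\frac14)\xi^{-2}+O(|\xi|^{-8/5})$, and likewise in $\tilde\xi$. For the scalar, $V\simeq3a/(2r^5)\simeq-6/(25\xi^2)$, so $\nu=1/10$. For the other two fields $\nu=1/2$. At infinity $V=O(|\xi|^{-2})$.

Write $\omega=|\omega|e^{-i\varphi}$ and $\varphi'=\min(\varphi,\pi/2)$. Normalize $u\sim e^{i\omega x}$ and $v\sim e^{-i\omega x}$, so that $[u,v]=-2i\omega$.

For $u$ take $\eta=\gamma\xi$. Come in along the ray $\arg\xi=5\pi/2+\varphi'$, turn on the circle $|\eta|=1$, and follow the segment to $x=0$. For $\tilde v$ do the same with $\eta=\gamma\tilde\xi$ and the ray $\arg\tilde\xi=-5\pi/2+\varphi'$. Lemma 2 applies with $j=3$ and $j=-2$, and with $\mathcal V=O(|\omega|^{-2/5})$.

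By (\ref{stokes}), $y_3=(1-s^2)y_1-isy_0$ and $y_{-2}=y_0+isy_{-1}$. Hence at $x=0$
\[
u\simeq(1-s^2)e^{i\omega x}-is\,e^{2X\omega}e^{-i\omega x},\qquad
\tilde v\simeq e^{-i\omega x}+is\,e^{2X\omega}e^{i\omega x}.
\]
The errors in the values, and in the derivatives divided by $\omega$, are $O(|\omega|^{-2/5})(1+|e^{2X\omega}|)$. Therefore
\begin{equation}\label{Delta}
\Delta=1-s^2-s^2e^{4X\omega}+O(|\omega|^{-2/5})\big(1+|e^{4X\omega}|\big).
\end{equation}

Since $\beta>4X$, the large roots have bounded real parts. The translates $E(\omega-it)$, $t\in\mathbb R$, form a normal family, and none of their limits vanishes identically. So $E$ has a bounded number of zeros in any unit disc, and $|E|$ is bounded below at any fixed distance from its zeros. Rouch\'e's theorem gives the pairing.

Now let $\chi$ be irrational. On the imaginary axis, $E=0$ requires $e^{\beta\omega}=1$ and $e^{4X\omega}=-1$, which is impossible. For $\Rp\omega\ge0$ the equation $E=0$ says that, for some integer $n$,
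\begin{equation}\label{fixed}
\omega=\frac{\ln s^2-2\pi i(n+\frac12)+\operatorname{Log}\big[1+(1-s^{-2})e^{-4X\omega}\big]}{2\pi(2+a)} .
\end{equation}
The right side maps the closed right half-plane into a compact rectangle inside that half-plane. It has a fixed point by Brouwer's theorem. This point is off the axis, so by the Schwarz lemma it is unique and simple. Thus $E$ has $(2+a)\Lambda+O(1)$ zeros with $\Rp\omega>0$ and $0<-\Ip\omega\le\Lambda$.

A large root and its partner can lie on opposite sides of the axis only if both are close to it. If $E(\omega)=0$ and $|\Rp\omega|\le\delta$, then $e^{\beta\omega}=1+O(\sqrt\delta)$ and $e^{4X\omega}=-1+O(\sqrt\delta)$. So $\omega$ is close to $-i\kappa m$ for an integer $m$ with $\chi m=\frac12+O(\sqrt\delta)$ mod 1. By Weyl's equidistribution theorem such $m$ have density $O(\sqrt\delta)$. Letting $\delta\to0$ proves (\ref{count}).

Finally, the three terms of $E$ can cancel at $\Rp\omega=\rho$ only if their moduli satisfy the triangle inequalities. For $\rho>0$ these reduce to (\ref{band}). Conversely, if (\ref{band}) holds, some choice of phases makes the sum vanish. By Kronecker's theorem, translates $E(\omega-it)$ with $t\to\infty$ converge to the sum with those phases. Hurwitz's theorem then gives zeros whose real parts tend to $\rho$.

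The function $e^{\beta\rho}-s^2e^{4X\rho}$ equals $1-s^2$ at $\rho=0$, has at most one critical point (a minimum), and tends to $+\infty$. So the positive solutions of (\ref{band}) form an interval of positive length. \epf

This proves the behaviour suggested in \cite{Moreira} for all but countably many $r_0$. With units restored, the mean spacing is $1/(4M+r_0)$. It stays finite as $r_0\to2M$, although $\kappa\to0$.

Equation (\ref{E}) also explains the nearly imaginary modes of \cite{Moreira}. The $n$th zero touches the axis when $\chi=1/(2n+2)$. For $n=4$ this gives $r_0\approx0.47$, and Ref.~\cite{Moreira} reports $\Rp\omega_4=0$ at $r_0=0.48$. Such a low $n$ is outside the theorem, so this is only a consistency check.

\subsection{Electromagnetic field case}

\begin{theorem}
The electromagnetic roots of large modulus are simple, and there is one for each large integer $m$. With $\gamma_m=\kappa m$ and $\varepsilon_m=2\pi Lc^{6/5}(2\gamma_m)^{-4/5}/\Gamma(6/5)$,
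\begin{equation}
\omega_m=-i\gamma_m-\frac{\varepsilon_m^2}{\beta}\Big[e^{-2\pi i/5}+e^{i(4\pi/5-4X\gamma_m)}+O(m^{-2/5})\Big].
\end{equation}
If $\chi$ is irrational, then $N(\Lambda)=\frac25\Lambda/\kappa+o(\Lambda)$, and the other three fifths of the roots are hidden.
\end{theorem}

\pf We argue in a form that also covers the Dirac field. Here $s=0$. By (\ref{Delta}) and Rouch\'e's theorem, the large roots are simple and lie within $o(1)$ of the solutions $-i\gamma_m$ of $pe^{\beta\omega}=1$, one near each. So we may assume $|\Rp\omega|\le1$.

Near the two copies of the origin
\[
V=-V_0e^{i\vartheta}\xi^{-\alpha}\big(1+O(\xi^{2/5})\big),\qquad V=-V_0e^{i\tilde\vartheta}\tilde\xi^{-\alpha}\big(1+O(\tilde\xi^{2/5})\big).
\]
For the electromagnetic field $V\simeq-L/r^3$. By (\ref{xi}), $\alpha=6/5$, $V_0=Lc^{6/5}$ and $\vartheta=-\tilde\vartheta=3\pi/5$. Put $\varepsilon=2\pi V_0(2\gamma)^{\alpha-2}/\Gamma(\alpha)$.

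For $j=0,1,2,3$ let $z_j$ be the exact solution with $z_j\sim e^{-(-1)^j\gamma\xi}$ on the half-line $\arg\xi=j\pi$. Define $\tilde z_j$ in the same way from $\tilde\xi$, for $j=0,-1,-2$. The two half-lines with $j=0$ lie in the half-strip $\Rp x>0$, $|\Ip x|<\beta/4$, reached through the segment. There $r(x)=r(-x)$, so $V$ decays exponentially. Let $O^\#\sim e^{-\gamma x}$ be the decaying solution in this half-strip. Then
\[
z_0=e^{-i\gamma X}O^\#,\quad z_1=e^{i\gamma X}O,\quad z_2\propto v,\quad z_3\propto u,\qquad
\tilde z_0=e^{i\gamma X}O^\#,\quad\tilde z_{-1}=e^{-i\gamma X}O,\quad\tilde z_{-2}\propto\tilde v .
\]

Fix $j$, put $\zeta=\xi e^{-ij\pi}$, and write $z_{j\pm1}=e^{\gamma\zeta}(1+h_\pm)$. Then
\[
(e^{2\gamma\zeta}h_\pm')'=Ve^{2\gamma\zeta}(1+h_\pm).
\]
Integrate along $\arg\zeta=\pm\pi$ and then along the circle $|\zeta|=1/|\gamma|$. On these paths $\int|V||d\zeta|=O(\gamma\varepsilon)$. The Volterra equation therefore gives $h_\pm=O(\varepsilon)$, and $h_\pm'=O(\gamma\varepsilon)$ on the circle. The same estimates hold for $z_j$. Taking Wronskians in $\zeta$, we find
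\[
[z_{j\pm1},z_j]=-2\gamma(1+O(\varepsilon)),\qquad
[z_{j-1},z_{j+1}]=-\int_{\mathcal H}Ve^{2\gamma\zeta}d\zeta+O(\gamma\varepsilon^2),
\]
where $\mathcal H$ is the Hankel contour from $\arg\zeta=-\pi$ to $\arg\zeta=\pi$. Since $\int_{\mathcal H}\zeta^{-\alpha}e^{2\gamma\zeta}d\zeta=2\pi i(2\gamma)^{\alpha-1}/\Gamma(\alpha)$,
\begin{equation}\label{tj}
z_{j+1}=(1+O(\varepsilon))z_{j-1}+t_jz_j,\qquad t_j=-i\varepsilon\,e^{i(\vartheta-\pi\alpha j)}\big(1+O(\gamma^{-2/5})\big).
\end{equation}
The same relation holds for $\tilde z_j$, with a coefficient $\tilde t_j$ built from $\tilde\vartheta$.

Now write
\[
v\propto O^\#+bO,\qquad \tilde v\propto O^\#+\tilde bO,\qquad u\propto O+b_u(O^\#+bO).
\]
The first two proportionality factors are equal, because $[O,\tilde v]=[O,v]$. Hence $\Delta=1+b_u(b-\tilde b)$ exactly. By (\ref{tj}), up to factors $1+O(\varepsilon)$,
\[
b=t_1e^{2i\gamma X},\qquad\tilde b=-\tilde t_{-1}e^{-2i\gamma X},\qquad b_u=t_2e^{-2i\gamma X}.
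\]
So (\ref{exact}) becomes
\begin{equation}\label{weak}
pe^{\beta\omega}=1-\varepsilon^2\big[e^{i\varphi_1}+e^{i\varphi_2}e^{4X\omega}+O(\gamma^{-2/5})\big],\qquad
\varphi_1=2\vartheta-3\pi\alpha,\quad\varphi_2=\vartheta+\tilde\vartheta-\pi\alpha .
\end{equation}
For the electromagnetic field $\varphi_1=-2\pi/5$ and $\varphi_2=4\pi/5$ modulo $2\pi$. Solving near $-i\gamma_m$ gives the stated formula.

Up to a vanishing error, $\Rp\omega_m$ is a positive multiple of $-\cos\varphi_1-\cos(\varphi_2-4X\gamma_m)$. The angle $4X\gamma_m$ advances by $2\pi\chi$ at each step, so it is equidistributed when $\chi$ is irrational. The expression is positive on a fraction $|\varphi_1|/\pi$ of the circle, with $\varphi_1$ taken in $(-\pi,\pi)$. This fraction is $2/5$. \epf

The electromagnetic overtones thus do oscillate at large $m$, although no oscillation was visible in the range computed in \cite{Gingrich}.

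\subsection{Dirac field case}

\begin{theorem}
The Dirac roots of large modulus are simple, and there is one for each large integer $m$. With $\gamma_m=\kappa(m+\frac12)$ and $\varepsilon_m=2\pi k_Dc^{3/5}(2\gamma_m)^{-2/5}/\Gamma(3/5)$,
\begin{equation}
\omega_m=-i\gamma_m+\frac{\varepsilon_m^2}{\beta}\Big[e^{-\pi i/5}+e^{i(2\pi/5-4X\gamma_m)}+O(m^{-2/5})\Big].
\end{equation}
If $\chi$ is irrational, then $N(\Lambda)=\frac45\Lambda/\kappa+o(\Lambda)$.
\end{theorem}

\pf On our domain $\sqrt A=i\sqrt{(1-r)/r}$, so $W\simeq ik_Dr^{-3/2}$ near the origin. By (\ref{xi}) this equals $k_Dc^{3/5}e^{4\pi i/5}\xi^{-3/5}$ at one copy and $k_Dc^{3/5}e^{\pi i/5}\tilde\xi^{-3/5}$ at the other. The leading term of $V_{\rm D}$ is $W_x$, and $W^2$ is smaller by $O(\xi^{2/5})$. So $\alpha=8/5$, $V_0=\frac35k_Dc^{3/5}$, $\vartheta=4\pi/5$ and $\tilde\vartheta=\pi/5$. The previous proof applies with $p=-1$, $\varphi_1=4\pi/5$ and $\varphi_2=-3\pi/5$. \epf

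\section{Analytical formula for massive overtones and quasi-resonances}

Let the scalar field now be massive, and put
\[
\Omega=\frac\omega{\sqrt{1-a}},\qquad\sigma=\Big(1+\frac a2\Big)k+\frac{\mu^2}{2k},\qquad
Y=\int_0^a\sqrt{\omega^2-\mu^2A}\;\frac{dr}{|f|},
\]
where the root in $Y$ has positive real part. With $R=(a-r)(k^2r+\mu^2)$, the integrand of $Y$ is $[\frac12R'-k\sigma+\omega^2/(1-r)]/\sqrt R$. The substitution $t^2=(a-r)/(k^2r+\mu^2)$ gives
\[
Y=2\Omega\arctan\frac{\sqrt a\,\Omega}\mu-2\sigma\arctan\frac{\sqrt a\,k}\mu-\mu\sqrt a .
\]
The function that is quantized is
\begin{equation}\label{G}
G(\omega,\mu)=2\pi(\Omega+\sigma)-2Y=4\Omega\arctan\frac\mu{\sqrt a\,\Omega}+2\sigma\Big(\pi+2\arctan\frac{\sqrt a\,k}\mu\Big)+2\mu\sqrt a .
\end{equation}
Write $w=\omega/\mu$, $q=1-w^2$ and $G=\mu\,g(w)$. We work in $D=\{0<\Rp w\le1/\sqrt2,\ \Ip w\le0\}$. There $\Rp q\ge\frac12$, $\Ip q\ge0$ and $k=-i\mu\sqrt q$.

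\begin{lemma}
In $D$ one has $\Rp g'>0$. The set where $\Rp g=0$ is a single analytic curve $\hat w(\tau)$, $\tau_*\le\tau<\infty$, with $g(\hat w(\tau))=-2\pi i\tau$, along which $\Ip\hat w$ strictly decreases. It starts at the unique $w_*\in(0,1/\sqrt2)$ with $\Rp g(w_*)=0$, and
\[
\tau_*=\Big(1+\frac a2\Big)\sqrt{1-w_*^2}-\frac1{2\sqrt{1-w_*^2}}>0 .
\]
As $\tau\to\infty$, $\hat w=-i\tau/(2+a)+O(1)$.
\end{lemma}

\pf Set $\mu=1$. Differentiate (\ref{G}) and use $\arctan z=z\int_0^1dt/(1+z^2t^2)$ in the last arctangent. The result is
\[
g'=\frac4{\sqrt{1-a}}\arctan\frac1{\sqrt a\,\Omega}+2\pi\frac wk\Big(1+\frac a2+\frac1{2q}\Big)
+4\sqrt a\int_0^1\frac{1+\frac a2(1+t^2)}{(1-at^2)/w+at^2w}\,dt .
\]
The first and third terms have positive real part because $\Rp w>0$. In the second, $w$ and $k$ lie in the closed fourth quadrant and $(w/k)^2=1-1/q$ has nonnegative imaginary part. So $0\le\arg(w/k)\le\pi/2$. The other factor has argument in $(-\pi/2,0]$, so the second term has nonnegative real part. Hence $\Rp g'>0$, and $\Rp g$ increases along every horizontal line.

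As $\Rp w\to0$, $\Rp g$ tends to $-2\Rp Y<0$. Next, $\Rp\sigma\ge0$, with equality for real $w$. Also $\Rp\sqrt{w^2+|A|}\le\sqrt{(\Rp w)^2+|A|}$, because $(\Rp\sqrt z)^2=(|z|+\Rp z)/2$. Therefore $\Rp g(w)\ge\Rp g(\Rp w)$. At $w=1/\sqrt2$, the bound $\operatorname{artanh}z\le z/(1-z^2)$ gives
\[
\Rp g>2\sqrt a-\sqrt2\,a\operatorname{artanh}\sqrt{a/2}\ge2\sqrt a-\frac{a^{3/2}}{1-a/2}>0 .
\]
So each horizontal line in $D$ contains exactly one zero of $\Rp g$, and these zeros form an analytic curve. Along it $dw/d\tau=-2\pi i/g'$, which has negative imaginary part.

For real $w$ both $\Omega$ and $Y$ are real, so $\tau_*=-\Ip\sigma$ at $w_*$. This is positive because $w_*^2<1/2$. Finally, $|\sqrt{w^2+|A|}-w|\le\sqrt{|A|}$ gives $Y=Xw+O(1)$, and so $g=2\pi(2+a)w+O(1)$ at infinity. \epf

\begin{theorem}
Fix $\ell\ge0$ and $0<\delta<1/\tau_*$, and let $s=2\cos(\pi/8)$. For every sufficiently large $n$ there are a critical mass $\mu_n$ and a simple QNM $\omega_n(\mu)$, analytic on $\delta n\le\mu\le\mu_n$, such that, uniformly in $\mu$,
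\begin{equation}\label{rule}
G(\omega_n,\mu)=\ln s-2\pi i\big(n+\tfrac12\big)+O(n^{-1/2}).
\end{equation}
Equivalently, with $\tau=(n+\frac12)/\mu$,
\begin{equation}\label{traj}
\omega_n(\mu)=\mu\,\hat w(\tau)+\frac{\ln s}{g'(\hat w(\tau))}+O(n^{-1/2}).
\end{equation}
The mode is damped for $\mu<\mu_n$, and its damping rate has a simple zero at $\mu_n$. With $d=\ln s/\Rp g'(w_*)$,
\begin{equation}\label{crit}
\mu_n=\frac1{\tau_*}\Big(n+\frac12+\frac{d\,\Ip g'(w_*)}{2\pi}\Big)+O(n^{-1/2}),\qquad
\omega_n(\mu_n)=w_*\mu_n+d+O(n^{-1/2}).
\end{equation}
Conversely, for any compact $\mathcal K\subset D$ and all large $\mu$, every QNM with $\omega/\mu\in\mathcal K$ is one of the $\omega_n(\mu)$, provided $\delta$ is small enough.
\end{theorem}

In (\ref{traj}) the function $\hat w$ is continued analytically slightly below $\tau_*$.

\medskip
\pf Let $w$ range over a compact rectangle $\mathcal K\subset D$.

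\emph{Liouville variable.} Put $U=k(1-1/(qr))^{1/2}$, so that $U^2=\omega^2-\mu^2A$. The functions $U$ and $U^{-1/2}$ are single-valued outside the segment $[0,1/q]$. With $\Psi=U^{-1/2}y$ and $\eta=i\int_0^rU\,dx$,
\[
y_{\eta\eta}=\Big(1+\frac{U^{1/2}(U^{-1/2})_{xx}-V}{U^2}\Big)y .
\]
Near the origin $U\propto\xi^{-1/5}$ and $\eta\simeq\frac54iU\xi\simeq-\mu r^2/(2\sqrt a)$. The numerator of the fraction is $(-\frac9{100}+\frac6{25})\xi^{-2}(1+O(r))$. So the fraction equals $-\frac{15}{64}\eta^{-2}(1+O(r))$, and $\nu=1/8$. Away from the origin and the turning point $1/q$, the fraction is $O(\mu^{-2})$, and it is $O(\mu^{-2}r^{-2})$ at infinity. On the paths below this gives $\mathcal V=O(\mu^{-1/2})$.

We define $\eta$ on the negative axis and continue it into the upper half-plane. We write $\tilde\eta$ for its continuation into the lower one. Normalize $u\sim U^{-1/2}e^{\eta}$ and $v\sim U^{-1/2}e^{-\eta}$ at infinity in the upper half-plane, so that $[u,v]=-2i$. At infinity $U/f=k+\sigma/r+O(r^{-2})$. Continuing $\eta$ clockwise from $r=+\infty$ therefore gives $\tilde\eta+2\pi\sigma$, and
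\[
\tilde v\sim\lambda e^{-2\pi\sigma}\,U^{-1/2}e^{-\tilde\eta}.
\]

\emph{Paths.} For $u$ we come in along the negative axis. There $d\eta=\mu\sqrt{q+1/|r|}\,dr/f$, so $\Rp\eta$ is strictly monotone.

For $\tilde v$ we come from $+\infty$ along $\Ip r=-\rho_0$, with $\rho_0$ large, and then go up the negative imaginary axis. On the horizontal part $d\tilde\eta=\mu(\sqrt q+O(1/\rho_0))\,dr$, so $\Rp\tilde\eta$ is monotone. On $r=-i\rho$,
\[
\frac{d\tilde\eta}{d\rho}=\frac{\mu\rho\sqrt{1+iq\rho}}{(1+i\rho)\sqrt{a+i\rho}} .
\]
Since $\Rp q\ge\frac12$ and $\Ip q\ge0$, we have $\arctan(\rho/2)\le\arg(1+iq\rho)<\pi$. Moreover $\arctan(\rho/2)>\arctan\frac{\rho^2-1}{2\rho}=2\arctan\rho-\frac\pi2$ and $\arctan(\rho/a)<\frac\pi2$. So the argument of $d\tilde\eta/d\rho$ lies strictly between $-\pi/2$ and $\pi/2$.

Both paths then turn on the circle $|r|=|\mu|^{-1/2}$ and run along $(0,a)$ to $r=a$. The path for $u$ uses the upper side, and the path for $\tilde v$ the lower side. On the upper side $U=U_+=\mu\sqrt{w^2+|A|}$, with $\Rp U_+>0$. The lower side differs by a full turn about $r=0$, which multiplies $U$ by $-1$ and $U^{-1/2}$ by $i$. On both sides the Liouville variable has differential $-U_+dr/|f|$, and it equals $-Y$ at $r=a$.

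All these inequalities are strict. They therefore persist for $w$ in a complex neighbourhood of $\mathcal K$ and for complex $\mu$ of small argument.

\emph{Connection.} For $u$, Lemma 2 applies with $j=3$, and the last arc lies in $|\arg\eta-\pi|<\pi/2$. There $y_3=y_1-isy_2$ is dominated by $-ise^{-\eta}$. For $\tilde v$ it applies with $j=0$, and the last arc lies in $|\arg\tilde\eta-\pi|<\pi/2$, where $y_0\simeq e^{-\tilde\eta}$. So at $r=a$, with relative errors $O(\mu^{-1/2})$,
\[
u=-isU_+^{-1/2}e^{Y},\quad u_x=-iU_+u,\qquad
\tilde v=i\lambda e^{-2\pi\sigma}U_+^{-1/2}e^{Y},\quad\tilde v_x=iU_+\tilde v .
\]
Hence $\Delta=-s\lambda e^{2Y-2\pi\sigma}(1+O(\mu^{-1/2}))$. Since $\lambda=e^{2\pi\Omega}$, condition (\ref{exact}) reads
\begin{equation}\label{final}
e^{\mu g(w)}=-s\,(1+\mathcal E),\qquad\mathcal E=O(\mu^{-1/2}),
\end{equation}
where $\mathcal E$ is holomorphic in $w$ and $\mu$.

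\emph{Roots.} Because $\Rp g'>0$, the function $g$ is injective on a convex neighbourhood of $\mathcal K$. Take the logarithm of (\ref{final}) and apply Rouch\'e's theorem. For each $n$ with $\hat w(\tau)$ in $\mathcal K$, or close to it, there is exactly one simple root, and there are no other roots in $\mathcal K$. This root is analytic in $\mu$ and satisfies (\ref{rule}) and (\ref{traj}). By Lemma 1 it is a QNM whenever $\Ip\omega_n\le0$.

By (\ref{traj}) and Lemma 3, $\Ip\omega_n<0$ when $\tau\ge\tau_*+\delta'$, and $\Ip\omega_n>0$ at $\tau=\tau_*-\delta'$, for any small fixed $\delta'$ and large $n$. Cauchy's estimates for $\mathcal E$ allow us to differentiate (\ref{final}), and give $d\omega_n/d\mu=w-g/g'+o(1)$. At $w_*$ the imaginary part of $w-g/g'$ is
\[
\frac{2\pi\tau_*\Rp g'(w_*)}{|g'(w_*)|^2}>0 .
\]
So $\Ip\omega_n$ is strictly increasing in $\mu$ for $|\tau-\tau_*|\le\delta'$. It has exactly one zero $\mu_n$, and this zero is simple.

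At that zero $\omega_n=w_*\mu_n+d_n$, where $d_n$ is real and bounded. Equation (\ref{rule}) becomes
\[
-2\pi i\tau_*\mu_n+g'(w_*)d_n=\ln s-2\pi i\big(n+\tfrac12\big)+O(n^{-1/2}).
\]
Its real and imaginary parts give (\ref{crit}). \epf

To this order the critical masses are equally spaced and independent of $\ell$. For small $a$, the equation $\pi\Omega=Y$ for $w_*$ gives $w_*\simeq4a^{3/2}/(3\pi)$, and the spacing $1/\tau_*$ is approximately $2/(1+a)$.

At the other end of the curve, where $\mu/n$ is small, (\ref{traj}) gives $\omega_n=-i(n+\frac12)/(2+a)+O(\mu)$. This is the leading position of the $n$th massless zero in (\ref{fixed}). The quasi-resonances are thus the end points of branches that begin deep in the highly damped part of the spectrum.

\section{Conclusions}

We have obtained the high-overtone spectrum of the holonomy corrected black hole at every fixed multipole and for every $0<r_0<2M$. We have shown that:
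\begin{itemize}
\item The massive scalar field has infinitely many quasi-resonances in every multipole. The modes that lead to them obey the closed-form rule (\ref{rule}), and the critical masses are given by (\ref{crit}).
\item The massless scalar overtones are governed by (\ref{E}). For generic $r_0$ their real parts fill a band and their mean spacing is $1/(4M+r_0)$. The sensitivity to the near-horizon geometry discussed in \cite{Bolokhov,KZover} therefore does not mean that the surface gravity fixes the spacing.
\item The electromagnetic and Dirac roots approach the points $-i\kappa m$ and $-i\kappa(m+\frac12)$. For generic $r_0$, only $2/5$ and $4/5$ of them are QNMs.
\end{itemize}

These results are asymptotic in the overtone number and are not uniform as $r_0\to0$ or $r_0\to2M$. They do not cover the fundamental mode, for which the evidence of a quasi-resonance remains the numerical one of \cite{Bolokhov}. We have also not followed individual modes through the range $0<\mu\ll n$, where the turning point $1/q$ merges with $r=0$. A uniform treatment of that range remains open.

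\end{document}
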